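\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\d}{{\rm d}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Q{{\mathbb Q}}
\def\J{{\mathbb J}}
\def\I{{\mathbb I}}
\def\D{{\mathbb D}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\divg{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bn{{\bf n}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bB{{\bf B}}
\def\bX{{\bf X}}
\def\bpsi{{\boldsymbol\psi}}
\def\bphi{{\boldsymbol\varphi}}
\def\btau{{\boldsymbol\tau}}
\def\bomega{{\boldsymbol\omega}}
\def\blambda{{\boldsymbol\lambda}}
\def\eps{\varepsilon}

\newtheorem{teo}{Theorem}[section]
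\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\medskip\noindent\textit{#1. }\upshape}{$\hfill\;\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of weak-strong uniqueness for the 3D incompressible fluid-rigid body interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body moving freely in a bounded 3D container filled with an incompressible Navier-Stokes fluid. Muha, Ne\v casov\'a and Rado\v sevi\'c showed that, in the absence of contact, a weak solution in a Prodi-Serrin class coincides with every Leray-Hopf solution with the same data. We prove this theorem by energy estimates alone. The pressure is never introduced, and no regularity theory for the Stokes system is used. The two solutions are compared at different times, $t$ and $\theta t$, and the relative energy is averaged over $\theta$ close to $1$. The argument covers no-slip and slip coupling and requires only Lipschitz boundaries.
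\end{abstract}

\section{Introduction}

A rigid body carried by a viscous incompressible fluid is a basic model of fluid-structure interaction. The fluid obeys the Navier-Stokes equations, the body obeys Newton's laws, and the region filled by the fluid is one of the unknowns. Weak solutions of Leray-Hopf type exist at least until the body reaches the wall, both for no-slip coupling (\cite{CST,DE}) and for Navier slip coupling (\cite{CN,GVH}). For strong solutions we refer to \cite{GGH,Tak}.

For a fluid alone, a short energy argument shows that a weak solution satisfying the Prodi-Serrin condition is unique among Leray-Hopf solutions (\cite{Serrin}). In the presence of a body, two solutions must first be carried to a common domain, and after this change of variables the pressure no longer drops out of the energy estimate. Glass and Sueur \cite{GS} overcame this in 2D by a time-weighted bound on the pressure gradient, derived from the maximal regularity theorem of \cite{GGH}. Bravin \cite{Bravin} treated the 2D slip case. In 3D, uniqueness of strong solutions among weak ones was proved for slip coupling in \cite{CNM}. The result under the Prodi-Serrin condition, for both couplings, is due to Muha, Ne\v casov\'a and Rado\v sevi\'c \cite{MNR}. Their proof constructs a pressure for weak solutions, estimates it by $L^p$-$L^q$ maximal regularity and a fixed point argument, and develops a transport theorem for time regularizations on moving domains. Later work concerns the regularity of such solutions (\cite{MNR2}, again through maximal regularity), a ball in the whole space (\cite{MT}), and elastic structures (\cite{BMSS,SS}).

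Our goal is to prove the theorem of \cite{MNR} without these tools. The rest of this section contains the statement and the idea of the proof. Section \ref{Sec:Proof} gives the proof, and Section \ref{Sec:slip} adapts it to slip coupling. The standard change of variables is constructed in the Appendix.

\subsection{Formulation of the problem}

The container $\Omega\subset\R^3$ and the initial position $S_0$ of the body are bounded Lipschitz domains with $\overline{S_0}\subset\Omega$. Let $\bq_0$ be the center of mass of $S_0$. The body moves by the isometries
\begin{equation}\label{is}
\bB(t,\by)=\bq(t)+\Q(t)(\by-\bq_0),\qquad \Q(t)\in SO(3),\quad \bq(0)=\bq_0,\quad \Q(0)=\I .
\end{equation}
We put $S(t)=\bB(t,S_0)$ and $\Omega_F(t)=\Omega\setminus\overline{S(t)}$. The velocity of the body is
$$
\bu_S(t,\bx)=\partial_t\bB(t,\bB^{-1}(t,\bx))=\bq'(t)+\bomega(t)\times(\bx-\bq(t)).
$$
As in the weak formulation of \cite{MNR}, the viscosity and both densities equal one (see Remark \ref{density} for other densities). Let $m$ and $\J$ be the mass and the inertia tensor of the body, $\D\bu$ the symmetric gradient, $\T=-p\I+2\D\bu$, and $\bn$ the unit normal pointing into the body. The equations are
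\begin{equation}\label{FSI}
\begin{gathered}
\partial_t\bu+\bu\cdot\nabla\bu=\divg\T,\quad \divg\bu=0\quad\text{in }\Omega_F(t),
\qquad \bu=0\quad\text{on }\partial\Omega,\\
m\bq''=-\int_{\partial S(t)}\T\bn,\qquad
(\J\bomega)'=-\int_{\partial S(t)}(\bx-\bq)\times\T\bn .
\end{gathered}
\end{equation}

\subsubsection{The coupling conditions}

On $\partial S(t)$ we impose either the no-slip condition
\begin{equation}\label{NoSlip}
\bu=\bu_S,
\end{equation}
or, with a friction coefficient $\beta>0$, the slip condition
\begin{equation}\label{slip}
(\bu-\bu_S)\cdot\bn=0,\qquad \beta(\bu_S-\bu)\cdot\btau=\T\bn\cdot\btau\quad\text{for all tangent vectors }\btau .
\end{equation}
Until Section \ref{Sec:slip} we consider \eqref{NoSlip}. We extend $\bu$ by $\bu_S$ to the body and set
$$
V(t)=\{\bv\in H^1_0(\Omega):\ \divg\bv=0\text{ in }\Omega,\ \D\bv=0\text{ in }S(t)\},\qquad V=V(0).
$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $\|\cdot\|_V$ for the norm of $H^1(\Omega)$. The initial velocity $\bu_0$ belongs to the closure $H$ of $V$ in $L^2(\Omega)$. This is the usual compatibility condition: $\bu_0$ is solenoidal, tangent to $\partial\Omega$ and rigid on $S_0$.

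\begin{definition}\label{def}
A pair $(\bu,\bB)$ is a weak solution of \eqref{FSI}, \eqref{NoSlip} if:

1) $\bB$ has the form \eqref{is} with $\bq,\Q$ absolutely continuous on $[0,T]$, and $\bu=\bu_S$ on $S(t)$ for a.e. $t$.

2) $\bu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$, $\bu(t)\in V(t)$ for a.e. $t$, and
\begin{equation}\label{weak}
\int_0^T\big\{(\bu,\partial_t\bpsi)+(\bu\otimes\bu,\D\bpsi)-2(\D\bu,\D\bpsi)\big\}\,\d t=-(\bu_0,\bpsi(0))
\end{equation}
for all $\bpsi\in H^1(0,T;H^1_0(\Omega))$ with $\bpsi(t)\in V(t)$ and $\bpsi(T)=0$.

3) For a.e. $t\in(0,T)$ the energy defect is nonnegative:
\begin{equation}\label{defect}
d(t):=\frac12\|\bu_0\|^2-\frac12\|\bu(t)\|^2-2\int_0^t\|\D\bu\|^2\,\d t'\ge0 .
\end{equation}
\end{definition}

\begin{teo}\label{main}
Let $(\bu_1,\bB_1)$ and $(\bu_2,\bB_2)$ be weak solutions with the same data, such that $\dist(S_i(t),\partial\Omega)>\delta>0$ for $t\in[0,T]$, $i=1,2$. If
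\begin{equation}\label{LrLs}
\bu_2\in L^r(0,T;L^s(\Omega)),\qquad \frac3s+\frac2r=1,\quad 3<s\le\infty,
\end{equation}
then $(\bu_1,\bB_1)=(\bu_2,\bB_2)$, and the energy defect vanishes almost everywhere.
\end{teo}

This contains \cite[Theorem 1.1]{MNR}, where the boundaries are of class $C^{2,1}$ and $s<\infty$.

Let us describe the idea. Pulled back to the initial configuration, the velocities become functions $\bv_1,\bv_2$ with values in the same space $V$, but their kinetic energies $\frac12\|\F_i\bv_i\|^2$ are measured in different metrics $\F_i^T\F_i$. The usual estimate for $\bw=\bv_1-\bv_2$ then contains $\partial_t\bv_2$ paired with $(\F_1^T\F_1-\F_2^T\F_2)\bw$. This field is not solenoidal, which is why the pressure appears. We take instead $\bw=\bv_1(\sigma)-\bv_2(t)$ with two independent times. The first equation gives the $\sigma$-derivative of $\|\F_1(\sigma)\bw\|^2$ and the second gives the $t$-derivative of $\|\F_2(t)\bw\|^2$, so each equation is used only in its own metric. When we average over $|\sigma-t|<\eta t$, passing from one metric to the other costs
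$$
\frac{|\F_1(\sigma)-\F_2(t)|}{\eta t}\,\|\bw\|^2 .
$$
If $\bw$ is of order $\eta$, then $\F_1-\F_2$ is of order $\eta t$ and this term is harmless. An induction over $\eta=\frac12,\frac14,\dots$ shows that $\bw$ is indeed of order $\eta$, on a time interval independent of $\eta$.

Several ingredients are borrowed. The change of variables comes from \cite{IW,Tak}, and the estimate of the convective term is that of \cite{Serrin}. The factor $t$ in the distance between the two geometries was exploited in \cite{GS,MNR}, where it compensates the weight in the pressure estimate. Doubling of variables is due to Kruzhkov \cite{Kru}, and it was applied to the time variable alone by Otto \cite{Otto}. Balancing the width of the kernel against the error goes back to Kuznetsov \cite{Kuz}, and time dilations are a known device in parabolic regularity (\cite{Ang}). To our knowledge, their use to eliminate the pressure from a moving boundary problem is new.

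\section{Proof of the main theorem}\label{Sec:Proof}

We fix two solutions as in Theorem \ref{main}. Positive constants $c,C$ may depend on the data, on $T,\delta,s$ and on these solutions, but not on the parameters $t_0,t,\theta,\tau,\eta$ or the cut-off function $j$ introduced below. We abbreviate $C^k=C^k(\overline\Omega)$.

The field $\bz_i=\Q_i^T\partial_t\bB_i$ is the rigid velocity in the frame of the body. It is bounded in time because $\bu_i\in L^\infty(0,T;L^2(\Omega))$. The following lemma is proved in the Appendix.

\begin{lemma}\label{flow}
For $i=1,2$ there are volume preserving diffeomorphisms $\bX_i(t)$ of $\overline\Omega$, $t\in[0,T]$, equal to $\bB_i(t)$ near $\overline{S_0}$ and to the identity near $\partial\Omega$, such that $\bX_i(0)={\rm id}$ and $\bX_i\in W^{1,\infty}(0,T;C^k)$ for all $k$. For a.e. $\sigma$ and a.e. $t$,
\begin{equation}\label{flowLip}
\|\partial_t\bX_1(\sigma)-\partial_t\bX_2(t)\|_{C^2}
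\le C\big(\|\bX_1(\sigma)-\bX_2(t)\|_{C^2}+\|\bz_1(\sigma)-\bz_2(t)\|_{L^2(S_0)}\big).
\end{equation}
\end{lemma}

\subsection{An energy-type equality for the transformed solutions}

In this subsection we deal with one solution at a time and omit the index $i$. Let $\F=\nabla\bX$. Since $\det\F=1$, the entries of $\F^{-1}$ are polynomials in those of $\F$. For a vector field $\bphi$ on $\Omega$ define $\bphi^\sharp$ by
$$
\bphi^\sharp(t,\bX(t,\by))=\F(t,\by)\bphi(\by).
$$
We have $(\bphi^\sharp,\nabla f)=(\bphi,\nabla(f\circ\bX))$ for $f\in C_c^\infty(\Omega)$, and $\bX$ is rigid on $S_0$. Hence $\bphi\mapsto\bphi^\sharp(t)$ maps $V$ onto $V(t)$. It preserves the $L^p$ and $H^1$ norms up to constants. We set
$$
\bv=\F^{-1}(\bu\circ\bX),\qquad \blambda=\F^{-1}\partial_t\bX,\qquad
\cA(\bphi,\bpsi)=2(\D\bphi^\sharp,\D\bpsi^\sharp).
$$
Thus $\bv^\sharp=\bu$, and $\blambda^\sharp$ is the velocity field of the volume preserving flow $\bX$. It follows that $\bv\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $\blambda(t)\in V$, and $\bv=\blambda=\bz$ on $S_0$. Moreover,
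\begin{equation}\label{coercive}
\cA(\bphi,\bphi)=\|\nabla\bphi^\sharp\|^2\ge c\|\bphi\|_V^2,\qquad\bphi\in V.
\end{equation}
For $\bphi$ independent of time, the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
(\nabla\bphi^\sharp)\circ\bX&=\nabla(\F\bphi)\F^{-1},\\
(\partial_t\bphi^\sharp+\bu\cdot\nabla\bphi^\sharp)\circ\bX&=\partial_t\F\,\bphi+(\bv-\blambda)\cdot\nabla(\F\bphi)=:\cM\bphi .
\end{aligned}
\end{equation}
We will also use the identity
\begin{equation}\label{skew}
(\bb\cdot\nabla\bphi,\bpsi)=-(\bb\cdot\nabla\bpsi,\bphi),\qquad \bb\in V,\quad \bphi,\bpsi\in H^1(\Omega).
\end{equation}
For $\bphi\in V$ we define
\begin{align*}
R(t,\bphi)&=\cA(\bv,\bv-\bphi)+\big(\cM\bphi,\F(\bv-\bphi)\big),\\
E(t,\bphi)&=\frac12\|\bu_0-\bphi\|^2-\int_0^tR(t',\bphi)\,\d t' .
\end{align*}
Since $V\subset L^4(\Omega)$, $R$ is continuous in $\bphi\in V$ and
\begin{equation}\label{Rbound}
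|R(t,\bphi)|\le C\big(1+\|\bv(t)\|_V^2\big)\big(1+\|\bphi\|_V^2\big).
\end{equation}
The next lemma is the only place where the weak formulation is used. We agree that $\bv(0)=\bu_0$ and $d(0)=0$.

\begin{lemma}\label{energy}
There is a set $\cG\subset[0,T)$ of full measure, containing $0$, such that
\begin{equation}\label{EE}
\frac12\|\F(t)(\bv(t)-\bphi)\|^2+d(t)=E(t,\bphi)\qquad\text{for all }t\in\cG,\ \bphi\in V.
\end{equation}
If $t_0\in\cG$ and $d(t_0)=0$, then
\begin{equation}\label{rightcont}
\|\bv(t)-\bv(t_0)\|^2+d(t)\to0\qquad\text{as }t\to t_0,\ t\in\cG .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bphi\in V\cap C_c^\infty(\Omega)$ and $\zeta\in C^1([0,T])$ with $\zeta(T)=0$. Then $\zeta\bphi^\sharp$ is Lipschitz in time with values in $H^1_0(\Omega)$, so it is admissible in \eqref{weak}. Since $\zeta$ is arbitrary, \eqref{chain} gives, for a.e. $t$,
$$
(\F\bv,\F\bphi)(t)=(\bu_0,\bphi)+\int_0^t\big\{(\cM\bphi,\F\bv)-\cA(\bv,\bphi)\big\}\,\d t'.
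$$
By \eqref{skew} with $\bb=\bv-\blambda$, and by the definition of $d$,
$$
\frac12\|\F\bphi\|^2(t)=\frac12\|\bphi\|^2+\int_0^t(\cM\bphi,\F\bphi)\,\d t',\qquad
\frac12\|\F\bv\|^2(t)+d(t)=\frac12\|\bu_0\|^2-\int_0^t\cA(\bv,\bv)\,\d t'.
$$
Subtracting the first identity from the sum of the other two yields \eqref{EE} for a.e. $t$. The space $V\cap C_c^\infty(\Omega)$ contains a countable dense subset of $V$ (see the Appendix). Let $\cG$ consist of $0$ and of the times at which $\bv(t)\in V$, $d(t)\ge0$, and \eqref{EE} holds for all $\bphi$ in this subset. By continuity in $\bphi$, \eqref{EE} extends to $V$.

If $t_0\in\cG$ and $d(t_0)=0$, then \eqref{EE} and the continuity of $E(\cdot,\bphi)$ give
$$
\limsup_{\cG\ni t\to t_0}\big(\|\bv(t)-\bphi\|^2+d(t)\big)\le C\|\bv(t_0)-\bphi\|^2 .
$$
Since $\bv(t_0)\in H$, we may let $\bphi\to\bv(t_0)$ in $L^2(\Omega)$, and \eqref{rightcont} follows.
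\end{proof}

\subsection{Doubling the time variable}

We restore the indices and take one set $\cG$ for both solutions. We call $t_0\in\cG$ a \emph{coincidence time} if
$$
\bX_1(t_0)=\bX_2(t_0),\qquad \bv_1(t_0)=\bv_2(t_0),\qquad d_1(t_0)=d_2(t_0)=0 .
$$
The initial time has this property. Fix any coincidence time $t_0$ and translate the time axis so that $t_0$ becomes $0$. Let $0<\tau\le(T-t_0)/2$. For $0<t<\tau$ and $\frac12<\theta<\frac32$ put
\begin{gather*}
\bw(t,\theta)=\bv_1(\theta t)-\bv_2(t),\qquad
\eps(t,\theta)=\|\bX_1(\theta t)-\bX_2(t)\|_{C^2},\\
e(t,\theta)=\|\bw(t,\theta)\|^2+d_1(\theta t)+d_2(t),\qquad
h(t)=1+\|\bv_2(t)\|_V^2+\|\bv_2(t)\|_{L^s}^r .
\end{gather*}
Then $e\le C$ a.e., $\eps\le Ct$, and $h$ is integrable by \eqref{LrLs}. \emph{From now on, quantities with index $1$ are evaluated at time $\sigma=\theta t$ and those with index $2$ at time $t$}, unless the argument is shown. Since $\bv_i=\bz_i$ on $S_0$, \eqref{flowLip} implies
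\begin{equation}\label{dX}
\|\partial_t\bX_1-\partial_t\bX_2\|_{C^2}\le C(\eps+\|\bw\|).
\end{equation}
We abbreviate $R_1=R_1(\sigma,\bv_2(t))$ and $R_2=R_2(t,\bv_1(\sigma))$.

\begin{lemma}\label{pointwise}
For a.e. $(t,\theta)$,
$$
-(\theta R_1+R_2)\le Ch(t)\big(\|\bw\|^2+\eps^2+|\theta-1|^2\big).
$$
\end{lemma}

\begin{proof}
Let
$$
\cL_i=\cA_i(\bv_2,\bw)+\big(\bv_2\cdot\nabla(\F_i\bv_2),\F_i\bw\big)
+\big(\partial_t\F_i\,\bv_2-\blambda_i\cdot\nabla(\F_i\bv_2),\F_i\bw\big).
$$
We substitute $\bv_1=\bv_2+\bw$ in $R_1$ and $R_2$. By \eqref{skew}, $\big((\bv_2-\blambda_2)\cdot\nabla(\F_2\bw),\F_2\bw\big)=0$, so
\begin{equation}\label{R12}
\begin{aligned}
R_1&=\cL_1+\cA_1(\bw,\bw)+\big(\bw\cdot\nabla(\F_1\bv_2),\F_1\bw\big),\\
R_2&=-\cL_2-(\partial_t\F_2\,\bw,\F_2\bw).
\end{aligned}
\end{equation}
Put $\kappa=\eps+|\theta-1|$ and $M=\big\|\,|\bv_2|\,|\bw|\,\big\|$. By \eqref{chain}, the coefficients in the first two terms of $\cL_i$ are polynomials in $\F_i$ and $\nabla\F_i$. They therefore differ in $\theta\cL_1$ and $\cL_2$ by at most $C\kappa$. The coefficients in the third term also contain $\partial_t\bX_i$ and $\partial_t\F_i$, and by \eqref{dX} they differ by at most $C(\kappa+\|\bw\|)$. Hence
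$$
|\theta\cL_1-\cL_2|\le C\|\bv_2\|_V\big(\kappa\|\bw\|_V+\kappa M+\|\bw\|^2\big).
$$
The last term of $R_2$ is bounded by $C\|\bw\|^2$. By \eqref{skew} with $\bb=\bw$,
\begin{equation}\label{conv}
\big|\big(\bw\cdot\nabla(\F_1\bv_2),\F_1\bw\big)\big|=\big|\big(\bw\cdot\nabla(\F_1\bw),\F_1\bv_2\big)\big|\le CM\|\bw\|_V .
\end{equation}
We insert these bounds and \eqref{coercive} into \eqref{R12}. Young's inequality gives
$$
-(\theta R_1+R_2)\le-c\|\bw\|_V^2+CM^2+C\big(1+\|\bv_2\|_V^2\big)\big(\kappa^2+\|\bw\|^2\big).
$$
Finally, by the H\"older, Sobolev and Young inequalities, for every $\gamma>0$,
$$
M^2\le\|\bv_2\|_{L^s}^2\|\bw\|^{4/r}\|\bw\|_{L^6}^{6/s}
\le\gamma\|\bw\|_V^2+C_\gamma\|\bv_2\|_{L^s}^r\|\bw\|^2 .
$$
The lemma follows by taking $\gamma$ small.
\end{proof}

\begin{proposition}\label{doubling}
Let $j\in C_c^\infty(\frac12,\frac32)$, $j\ge0$. For a.e. $t_1\in(0,\tau)$,
\begin{equation}\label{key}
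\int e(t_1,\theta)\,j\,\d\theta\le C\int_0^{t_1}\!\!\int
\Big\{h(t)\big(\|\bw\|^2+\eps^2+|\theta-1|^2\big)j+\frac{\eps}{t}\,\|\bw\|^2\,|(\theta j)'|\Big\}\,\d\theta\,\d t .
\end{equation}
\end{proposition}

\begin{proof}
Regarding $t$ and $\sigma$ as independent variables, define
$$
g_1(t,\sigma)=E_1(\sigma,\bv_2(t))+d_2(t),\qquad g_2(t,\sigma)=E_2(t,\bv_1(\sigma))+d_1(\sigma).
$$
For a.e. $t$, $g_1$ is absolutely continuous in $\sigma$ with $\partial_\sigma g_1=-R_1$. For a.e. $\sigma$, $g_2$ is absolutely continuous in $t$ with $\partial_tg_2=-R_2$. Both derivatives are integrable in $(t,\sigma)$ by \eqref{Rbound}. For positive $t,\sigma\in\cG$, equality \eqref{EE} reads $g_i=\frac12\|\F_i\bw\|^2+d_1+d_2$. Therefore
\begin{equation}\label{g12}
c\,e\le g_2\le C\,e,\qquad |g_1-g_2|\le C\eps\|\bw\|^2 .
\end{equation}
Consider
$$
Y(t)=\int g_2(t,\theta t)\,j(\theta)\,\d\theta=\int g_2(t,\sigma)\,\frac1t\,j\Big(\frac\sigma t\Big)\,\d\sigma .
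$$
The $t$-derivative of $t^{-1}j(\sigma/t)$ is $-t^{-2}(\theta j)'$, evaluated at $\theta=\sigma/t$. By Fubini's theorem applied to the second expression, $Y$ is locally absolutely continuous on $(0,\tau)$ and
$$
Y'(t)=-\int R_2\,j\,\d\theta-\frac1t\int g_2(t,\theta t)\,(\theta j)'\,\d\theta .
$$
On the other hand, $\partial_\theta\big[g_1(t,\theta t)\big]=-tR_1$, so integration by parts in $\theta$ gives
$$
0=-\int\theta R_1\,j\,\d\theta+\frac1t\int g_1(t,\theta t)\,(\theta j)'\,\d\theta .
$$
Adding the two equalities we obtain, for a.e. $t$,
$$
Y'(t)=-\int(\theta R_1+R_2)\,j\,\d\theta+\frac1t\int(g_1-g_2)\,(\theta j)'\,\d\theta .
$$
Since $0$ is a coincidence time, \eqref{rightcont} and \eqref{g12} show that $Y(t)\to0$ as $t\to0$ in $\cG$. We integrate up to $t_1\in\cG$ and apply Lemma \ref{pointwise} and \eqref{g12}.
\end{proof}

\subsection{Closing the estimates}\label{Sec:closing}

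For $0<\eta\le\frac12$ let
$$
N(\eta)=\mathop{\rm ess\,sup}_{0<t<\tau}\ \frac1{\eta^3}\int_{1-\eta}^{1+\eta}e(t,\theta)\,\d\theta .
$$
Since $e\le C$, we can fix $K\ge1$, independent of $t_0$ and $\tau$, such that $N(\frac12)\le K$. From here on the constants may depend on $K$. We claim that there is $\tau_0>0$, independent of $t_0$, such that for $\tau\le\tau_0$ and $0<\eta\le\frac14$,
\begin{equation}\label{induction}
N(2\eta)\le K\quad\Longrightarrow\quad N(\eta)\le K .
\end{equation}
Assume $N(2\eta)\le K$ and let $I=(1-2\eta,1+2\eta)$. Then, for a.e. $t\in(0,\tau)$,
\begin{equation}\label{hyp}
\int_I\|\bw\|^2\,\d\theta\le8K\eta^3,\qquad\text{and hence}\qquad \frac1{|I|}\int_I\|\bw\|\,\d\theta\le\sqrt{2K}\,\eta .
\end{equation}

\noindent\textbf{Step 1: the distance between the geometries.}
Since $\bX_1(0)=\bX_2(0)$, estimate \eqref{dX} gives, for $\theta\in I$,
$$
\eps(t,\theta)\le\int_0^t\|\theta\,(\partial_t\bX_1)(\theta t')-\partial_t\bX_2(t')\|_{C^2}\,\d t'
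\le C\int_0^t\big(\eta+\eps(t',\theta)+\|\bw(t',\theta)\|\big)\,\d t' .
$$
By Gronwall's lemma, $\eps(t,\theta)\le C\int_0^t(\eta+\|\bw(t',\theta)\|)\,\d t'$. By \eqref{hyp}, the mean value of $\eps(t,\cdot)$ over $I$ is thus at most $Ct\eta$. Moreover, $|\eps(t,\theta)-\eps(t,\theta')|\le Ct|\theta-\theta'|$, because $\bX_1$ is Lipschitz in time. Therefore
\begin{equation}\label{geom}
\eps(t,\theta)\le Ct\eta\qquad\text{for all }t\in(0,\tau),\ \theta\in I .
\end{equation}

\noindent\textbf{Step 2: proof of \eqref{induction}.}
Choose $j\in C_c^\infty(I)$ with $0\le j\le1$, $j=1$ on $(1-\eta,1+\eta)$ and $|j'|\le2/\eta$. By \eqref{geom}, $t^{-1}\eps\,|(\theta j)'|\le C$. Hence \eqref{key} and \eqref{hyp} yield
$$
N(\eta)\le\frac C{\eta^3}\int_0^\tau h(t)\int_I\big(\|\bw\|^2+\eta^2\big)\,\d\theta\,\d t\le C_*\int_0^\tau h(t)\,\d t ,
$$
where $C_*$ does not depend on $\eta$, $\tau$ or $t_0$. We choose $\tau_0$ so that the integral of $h$ over any time interval of length at most $\tau_0$ does not exceed $K/C_*$. This proves \eqref{induction}.

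\medskip
\noindent\textbf{Step 3: conclusion.}
Take $\tau=\min\{\tau_0,(T-t_0)/2\}$. By induction, $N(\eta)\le K$ and \eqref{geom} hold for all $\eta=2^{-n}$, $n\ge2$. Letting $n\to\infty$ in \eqref{geom} gives $\eps(t,1)=0$. For a.e. $t$, the mean value of $e(t,\cdot)$ over $(1-\eta,1+\eta)$ is at most $K\eta^2$. If $t$ is a Lebesgue point of $\bv_1$ and $d_1$, this mean value converges to
$$
e(t,1)=\|\bv_1(t)-\bv_2(t)\|^2+d_1(t)+d_2(t).
$$
So $e(t,1)=0$ for a.e. $t\in(0,\tau)$, and each of the three nonnegative terms vanishes.

We return to the original time variable. We have shown that if $t_0$ is a coincidence time, then so is almost every $t\in(t_0,t_0+\tau)$. Starting from $t_0=0$, we pick a new coincidence time in $(t_0+\tau/2,t_0+\tau)$ and repeat. As $\tau_0$ is fixed, these times increase to $T$. Thus almost every $t\in(0,T)$ is a coincidence time. By continuity $\bX_1=\bX_2$ on $[0,T]$, and consequently $\bB_1=\bB_2$, $\bu_1=\bu_2$ and $d_1=d_2=0$ a.e. Theorem \ref{main} is proved. \hfill$\blacksquare$

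\section{Slip boundary condition}\label{Sec:slip}

Under \eqref{slip} the tangential velocity may jump across $\partial S(t)$. We denote the jump by $[\bu]$ and take all derivatives separately in the fluid and in the body. Now
$$
V(t)=\{\bv\in L^2(\Omega):\ \bv|_{\Omega_F(t)}\in H^1,\ \divg\bv=0,\ \bv|_{\partial\Omega}=0,\ \bv|_{S(t)}\text{ is rigid},\ [\bv]\cdot\bn=0\},
$$
with $\|\bv\|_V^2=\|\bv\|^2+\|\nabla\bv\|^2$. As before, $V=V(0)$ and $\bu_0$ lies in the $L^2$ closure $H$ of $V$.

\begin{definition}\label{defslip}
A pair $(\bu,\bB)$ is a weak solution of \eqref{FSI}, \eqref{slip} if condition 1) of Definition \ref{def} holds, $\bu\in L^\infty(0,T;L^2(\Omega))$, $\D\bu\in L^2((0,T)\times\Omega)$, $\bu(t)\in V(t)$ for a.e. $t$, and \eqref{weak}, \eqref{defect} hold with the form $2(\D\bu,\D\bpsi)$ replaced by
$$
2(\D\bu,\D\bpsi)+\beta\int_{\partial S(t)}[\bu]\cdot[\bpsi].
$$
The test functions satisfy $\bpsi(t)\in V(t)$, $\bpsi(T)=0$ and $\bpsi,\nabla\bpsi,\partial_t\bpsi\in L^\infty(0,T;L^2(\Omega))$.
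\end{definition}

The weak solutions of \cite[Definition 3.1]{MNR} have these properties, so the next result contains \cite[Theorem 3.1]{MNR}.

\begin{teo}\label{mainslip}
Theorem \ref{main} holds for weak solutions in the sense of Definition \ref{defslip}.
\end{teo}

\begin{proof}
Four points of Section \ref{Sec:Proof} depend on the coupling condition.

\noindent\textbf{Test functions.}
By \eqref{chain}, $\zeta\bphi^\sharp$ is now admissible for every $\bphi\in V$. Any countable dense subset of $V$ can thus be used in Lemma \ref{energy}.

\noindent\textbf{Friction term.}
Since $\bX_i$ is rigid near $\partial S_0$, the form $\cA_i(\bphi,\bpsi)$ acquires the term $\beta\int_{\partial S_0}[\bphi]\cdot[\bpsi]$, which does not depend on $i$. By the trace theorem it contributes at most $C|\theta-1|\,\|\bv_2\|_V\|\bw\|_V$ to $|\theta\cL_1-\cL_2|$, so the bound for this quantity is unchanged.

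\noindent\textbf{Coercivity.}
Let $\chi$ be the cut-off function of the Appendix and $\chi_t=\chi\circ\bB_i(t)^{-1}$. For $\bpsi\in V_i(t)$, we apply Korn's first inequality to $(1-\chi_t)\bpsi\in H^1_0(\Omega)$. To $\chi_t\bpsi$ we apply Korn's second inequality on $\bB_i(t,O\setminus\overline{S_0})$, where $O$ is a ball containing the support of $\chi$. This set is a rigid copy of a fixed Lipschitz set, so $\|\bpsi\|_V\le C(\|\D\bpsi\|+\|\bpsi\|)$ uniformly in $t$. Hence $\bv_i\in L^2(0,T;V)$, and \eqref{coercive} is replaced by
$$
\cA_i(\bphi,\bphi)\ge c\|\bphi\|_V^2-C\|\bphi\|^2,
$$
which suffices for Lemma \ref{pointwise}.

\noindent\textbf{Convective term.}
Identity \eqref{skew} holds for piecewise $H^1$ fields $\bphi,\bpsi$ if $\bb\in V$ vanishes on $S_0$, because then $\bb\cdot\bn=0$ on $\partial S_0$. This covers $\bb=\bv_i-\blambda_i$. The only other use of \eqref{skew} is in \eqref{conv}. Let $\widetilde\bw=\Ext(\bw|_{S_0})$ be the extension \eqref{Ext}, so that $\|\widetilde\bw\|_{L^\infty}\le C\|\bw\|$. Taking $\bb=\bw-\widetilde\bw$ we get
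$$
\big(\bw\cdot\nabla(\F_1\bv_2),\F_1\bw\big)
=-\big((\bw-\widetilde\bw)\cdot\nabla(\F_1\bw),\F_1\bv_2\big)+\big(\widetilde\bw\cdot\nabla(\F_1\bv_2),\F_1\bw\big).
$$
The right-hand side is bounded by $C(M+\|\bw\|)\|\bw\|_V+C\|\bv_2\|_V\|\bw\|^2$, and Young's inequality gives the same conclusion as before.

Thus Lemmas \ref{energy} and \ref{pointwise} remain valid. Proposition \ref{doubling} and Section \ref{Sec:closing} apply without change.
\end{proof}

\begin{remark}\label{density}
If the body has a constant density $\varrho_S\ne1$, the inertial terms carry a weight. In the initial configuration it equals $\varrho_S$ on $S_0$ and $1$ elsewhere, for both solutions and all times. Identity \eqref{skew} holds for the weighted scalar product when $\bb$ vanishes on $S_0$. Treating \eqref{conv} as in the last proof, we obtain both theorems for every $\varrho_S>0$.
\end{remark}

\appendix
\section{Appendix}

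\subsection{Extension of rigid velocities}

Fix $\chi\in C_c^\infty(\R^3)$ which equals $1$ near $\overline{S_0}$ and is supported in $\{\dist(\cdot,S_0)<\delta/2\}$. For a rigid field $\bz(\by)=\bb+\bc\times\by$, with $\bb,\bc\in\R^3$, set
\begin{equation}\label{Ext}
\Ext\bz=\frac12\curl\big(\chi(\by)\,(\bb\times\by-|\by|^2\bc)\big).
\end{equation}
This field is solenoidal, belongs to $C_c^\infty(\Omega)$, equals $\bz$ near $\overline{S_0}$, and depends linearly on $\bz$.

In Lemma \ref{energy} we used the density of $V\cap C_c^\infty(\Omega)$ in the no-slip space $V$. It follows from a classical fact (\cite[Chapter I, Theorem 1.6]{Tem}): on a bounded Lipschitz open set, smooth compactly supported solenoidal fields are dense in the space of solenoidal $H^1_0$ fields. Indeed, for $\bphi\in V$ the field $\bphi-\Ext(\bphi|_{S_0})$ is solenoidal and vanishes on $S_0$, so it belongs to $H^1_0(\Omega_F(0))$.

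\subsection{Local transformation}

\begin{proof}[Proof of Lemma \ref{flow}]
Following \cite{Tak}, we let $\bX_i$ be the flow of a solenoidal extension of the velocity of the body. We take
$$
\Lambda_i(t,\bx)=\Q_i(t)\,(\Ext\bz_i(t))\big(\bB_i^{-1}(t,\bx)\big).
$$
This field is solenoidal and measurable in $t$, and each of its spatial derivatives is bounded uniformly in $t$. It is supported in $\Omega$, at distance at least $\delta/2$ from $\partial\Omega$. By the theorems of Carath\'eodory and Liouville, the problem $\partial_t\bX_i=\Lambda_i(t,\bX_i)$, $\bX_i(0)={\rm id}$, defines volume preserving diffeomorphisms of $\overline\Omega$ which equal the identity near $\partial\Omega$. Differentiating the equation in $\by$ and using Gronwall's lemma, we get $\bX_i\in W^{1,\infty}(0,T;C^k)$ for all $k$. For $\by$ near $\overline{S_0}$ we have $\Lambda_i(t,\bB_i(t,\by))=\Q_i\bz_i=\partial_t\bB_i(t,\by)$, so $\bX_i=\bB_i$ there.

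To prove \eqref{flowLip}, we write the equation as
$$
\partial_t\bX_i=\Phi(\bq_i,\Q_i,\bz_i,\bX_i),\qquad
\Phi(\bq,\Q,\bz,\bX)=\Q\,(\Ext\bz)\circ\big(\bq_0+\Q^T(\bX-\bq)\big).
$$
The operator $\Ext$ maps a six-dimensional space linearly into $C_c^\infty(\R^3)$. By the chain rule, $\Phi$ is therefore Lipschitz on bounded sets, when $\bX$ and $\Phi$ are measured in $C^2$ and $\bz$ in $L^2(S_0)$. Finally, since $\bX_i=\bB_i$ on the open set $S_0$,
$$
|\bq_1(\sigma)-\bq_2(t)|+|\Q_1(\sigma)-\Q_2(t)|\le C\|\bX_1(\sigma)-\bX_2(t)\|_{C^1},
$$
and \eqref{flowLip} follows.
\end{proof}

\end{document}
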